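# The determinant algorithm for the $p$-radius without transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris proved that the $p$-radius of a multipositive tuple of $d\times d$ matrices can be computed from the eigenvalues of the products of length at most $n$, with error $O(\exp(-\gamma n^{d/(d-1)}))$. We give a short, self-contained proof of the full theorem that uses no function space and no infinite-dimensional operator. We deform the matrices to rank one, show by linear algebra that the relevant coefficients vanish there to high order, and apply the Schwarz lemma.

## 1. The theorem and what is new

A *cone* is a closed convex set $K\subset\mathbb R^d$ with nonempty interior such that $\lambda K=K$ for all $\lambda>0$ and $K\cap-K=\{0\}$. A tuple $(A_1,\dots,A_N)$ of real $d\times d$ matrices is *multipositive* if there are cones $K_1,\dots,K_m$ and a unit vector $w$ such that:

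- distinct cones meet only at $0$, and $\langle\xi,w\rangle>0$ for every nonzero $\xi\in\bigcup_j K_j$;
- for all $i,j$ there is an $l$ with $A_i(K_j\setminus\{0\})\subset\operatorname{Int}K_l\cup(-\operatorname{Int}K_l)$.

Since $K_j\setminus\{0\}$ is connected, only one sign occurs for each pair $(i,j)$. The matrices need not be invertible.

For a word $u=i_1\cdots i_n$ put $|u|=n$ and $A_u=A_{i_n}\cdots A_{i_1}$. Write $\rho$ for the spectral radius and $\lambda_1,\dots,\lambda_d$ for the eigenvalues in order of decreasing modulus. Norms are Euclidean. Fix $p\in\mathbb R$ and define

$$\varrho_p=\lim_{n\to\infty}\Big(\sum_{|u|=n}\|A_u\|^p\Big)^{1/n},\qquad 
t_n=\sum_{|u|=n}\rho(A_u)^p\prod_{k=2}^d\Big(1-\frac{\lambda_k(A_u)}{\lambda_1(A_u)}\Big)^{-1}.$$

We shall see that these are well defined. Define real numbers $a_n$ by the formal identity

$$D(x)=\sum_{n\ge0}a_nx^n=\exp\Big(-\sum_{n\ge1}\frac{t_n}{n}x^n\Big).\tag{1}$$

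Thus $a_0=1$ and
$$a_n=\sum_{k=1}^n\frac{(-1)^k}{k!}\sum_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k\ge1}}\ \prod_{l=1}^k\frac{t_{n_l}}{n_l},$$
as in [1]. The determinant formula for $a_n$ in [1] gives the same numbers: expanding it along its first column yields $na_n=-\sum_{k=1}^nt_ka_{n-k}$, as does differentiating (1).

**Theorem (Morris [1, Theorem 1]).** *Let $N,d\ge2$, let $(A_1,\dots,A_N)$ be multipositive, and let $p\in\mathbb R$. There are $C,\gamma>0$ such that, for all large $n$, the polynomial $D_n(x)=\sum_{k=0}^na_kx^k$ has a smallest positive root $r_n$, and*
$$|\varrho_p-1/r_n|\le C\exp\big(-\gamma n^{d/(d-1)}\big).$$

### Previous proofs

Morris deduces the theorem from a construction in his paper [2], which identifies $D$ with the Fredholm determinant of a transfer operator on a Bergman space. The complete argument needs:

- the geometry of complex multicones;
- the singular value bounds of Bandtlow and Jenkinson [3];
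- a trace formula for weighted composition operators, based on [4];
- a Perron–Frobenius theorem for the transfer operator;
- the determinant theory of trace-class operators.

This method goes back to Ruelle [5] and Fried [6]. Pollicott [7] applied it to Lyapunov exponents. For positive $2\times2$ matrices, where the complex domain is a disc, Pollicott and Vytnova [8] applied it to the affinity dimension, and Jurga and Morris [9] obtained effective bounds for the Lyapunov exponent. All these proofs use nuclear or trace-class operators, and I know of no earlier proof of the theorem that avoids them.

### The new proof

What is new here is the proof. It has two parts.

1. **The $a_n$ are small (§§2–3).** In suitable coordinates, multiply each matrix by $\operatorname{diag}(1,s,\dots,s)$. Then $a_n$ becomes a holomorphic function of $s$ near $[0,1]$, and the triangle inequality bounds it by $C^n$. For large integers $p$ it agrees to high order at $s=0$ with a sum of minors of a finite matrix, so it vanishes to order at least $cn^{d/(d-1)}$. Polynomial interpolation extends this to all $p$. The Schwarz lemma then bounds its value at $s=1$.
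2. **$t_n/\varrho_p^n\to1$ (§4).** This follows from exchanging the tails of two words. It shows that the first positive zero of $D$ is $1/\varrho_p$ and is simple.

The last four ingredients in the list above disappear, and the first shrinks to a brief compactness argument. We use only linear algebra, elementary analysis and textbook facts about functions of one complex variable. No result from the references is assumed.

Several individual devices have precedents. The complexification $K+\mathrm iK$ is Rugh's [10] and is also used in [2]. Treating integer exponents by tensor powers is the replica method [11]. Counting powers of a parameter in principal minors is familiar from the $p$-adic determinants of Dwork and Serre [12]. Continuing from a trivial instance through a thin neighbourhood of $[0,1]$ recalls Barvinok's interpolation method [13]. Exchanging tails is a form of Doeblin's coupling.

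## 2. Deforming to rank one

Put $h=d-1$ and write vectors as $\xi=(\xi_0,\xi')$, where $\xi'$ has $h$ coordinates. Let $P_j$ be a matrix whose first column is a vector $\xi\in\operatorname{Int}K_j$ with $\langle\xi,w\rangle=1$, and whose other columns form a basis of $w^\perp$. The cone $\Gamma_j=P_j^{-1}K_j$ contains $(1,0)$ in its interior, and $\xi_0>0$ on $\Gamma_j\setminus\{0\}$.

Form a directed graph on $\{1,\dots,m\}$. For each pair $(i,j)$ draw an edge $e\colon j\to l$ labelled $i$, where $A_iK_j\subset\pm K_l$. Put $B_e=\pm P_l^{-1}A_iP_j$, choosing the sign so that
$$B_e(\Gamma_j\setminus\{0\})\subset\operatorname{Int}\Gamma_l.$$
The top left entry $b_e$ of $B_e$ is positive. (For positive matrices the graph is one vertex with $N$ loops.)

For $s\in\mathbb C$ and a walk $\omega=e_1\cdots e_n$, set
$$S=\operatorname{diag}(1,s,\dots,s),\qquad B_\omega(s)=SB_{e_n}\cdots SB_{e_1}.$$
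If $\omega$ is a closed walk at $j$ with label $u$, then $B_\omega(1)=\pm P_j^{-1}A_uP_j$.

Below, $U$ will be the open $\varepsilon$-neighbourhood of $[0,1]$ in $\mathbb C$ for a small $\varepsilon$, and $\psi$ a conformal map of $U$ onto the unit disc with $\psi(0)=0$. We use the Schwarz lemma in the following form, which is the maximum principle for $F/\psi^\nu$.

> **(S)** Let $F$ be holomorphic on $U$, with $F(s)=O(s^\nu)$ as $s\to0$, and let $0<R\le1$. If $|F|\le M$ on $\{|\psi|<R\}$, then $|F(s)|\le M(|\psi(s)|/R)^\nu$ there.

It also holds for vector-valued $F$, by taking inner products with unit vectors.

**Lemma 1.** *There are such a neighbourhood $U$ and a constant $C_0$ with the following property. For every closed walk $\omega=e_1\cdots e_n$, at a vertex $j$ say, there are holomorphic functions $L=L_\omega\colon U\to\mathbb C$ and $J=J_\omega\colon U\to M_h(\mathbb C)$ such that:*

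(a) *the eigenvalues of $B_\omega(s)$, with multiplicity, are $e^{L(s)}$ and those of $e^{L(s)}J(s)$;*

(b) *$|L(s)|\le C_0n$ and $\rho(J(s))\le|\psi(s)|^n$;*

(c) *$L(0)=\sum_k\log b_{e_k}$, the number $L(1)$ is real, and $B_\omega(1)$ has an eigenvector in $\Gamma_j$ with eigenvalue $e^{L(1)}$.*

*Proof.* **Choice of $U$.** For $\zeta\in\mathbb C^d$ with $\zeta_0\ne0$ write $[\zeta]=\zeta'/\zeta_0\in\mathbb C^h$. Put
$$X_j=\{[\xi+\mathrm i\eta]:\xi,\eta\in\Gamma_j\setminus\{0\}\},\qquad 
\Omega_j=\{[\xi+\mathrm i\eta]:\xi,\eta\in\operatorname{Int}\Gamma_j\}.$$
Then $0\in\Omega_j\subset X_j$, and $\Omega_j$ is open. Allowing one of $\xi,\eta$ to vanish adds no points to $X_j$, since $[\xi]=[\mathrm i\xi]=[\xi+\mathrm i\xi]$. Normalising $|\xi|+|\eta|=1$ therefore shows that $X_j$ is compact.

For an edge $e\colon j\to l$, write $B_e(1,z)=g_e(z)\,(1,\phi_e(z))$. If $z=[\zeta]\in X_j$ with $\zeta=\xi+\mathrm i\eta$ as in the definition, then $g_e(z)=(B_e\zeta)_0/\zeta_0$ is a quotient of two numbers in the open first quadrant. Hence
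$$\operatorname{Re}g_e(z)>0\qquad\text{and}\qquad\phi_e(z)=[B_e\zeta]\in\Omega_l.$$

For $s\in[0,1]$ the map $S\xi=s\xi+(1-s)\xi_0(1,0)$ preserves $\operatorname{Int}\Gamma_l$ by convexity, so $s\Omega_l\subset\Omega_l$. By compactness we can choose $U$ so that
$$s\phi_e(X_j)\subset\Omega_l\qquad\text{for all }s\in U\text{ and all edges }e\colon j\to l.$$

**The fixed point.** The projective action of $B_\omega(s)$ is
$$\Phi_s=(s\phi_{e_n})\circ\dots\circ(s\phi_{e_1})\colon X_j\to\Omega_j.$$
For $z,z'\in X_j$ and $k\geq1$, the function $s\mapsto\Phi_s^k(z)-\Phi_s^k(z')$ is holomorphic on $U$ and bounded by $\operatorname{diam}X_j$. It is $O(s^{nk})$ as $s\to0$. Indeed, both orbits are $O(s)$ from the first step on, and each later step gains a factor $s$ in their difference because $\phi_e$ is Lipschitz near $0$. By (S),
$$\operatorname{diam}\Phi_s^k(X_j)\le|\psi(s)|^{nk}\operatorname{diam}X_j.\tag{2}$$

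The nested compact sets $\Phi_s^k(X_j)$ therefore shrink to a fixed point $z_0(s)\in\Omega_j$. It is holomorphic in $s$, being the locally uniform limit of $\Phi_s^k(0)$.

Let $J(s)$ be the derivative of $\Phi_s$ at $z_0(s)$. For fixed $s$, (2) and Cauchy's estimate on complex lines through $z_0(s)$ give $\|J(s)^k\|=O(|\psi(s)|^{nk})$ as $k\to\infty$. Thus $\rho(J(s))\le|\psi(s)|^n$.

**The eigenvalues.** Put $z_k=s\phi_{e_k}(z_{k-1})$ and
$$L(s)=\sum_{k=1}^n\log g_{e_k}(z_{k-1}(s)),$$
with principal logarithms. Each $\log g_e$ is bounded on its compact domain, which completes (b).

The vector $(1,z_0)$ is an eigenvector of $B_\omega(s)$ with eigenvalue $e^L$. Use it in place of the first standard basis vector. The matrix becomes $\left(\begin{smallmatrix}e^L&\beta\\0&Q\end{smallmatrix}\right)$, and $\Phi_s(z_0+y)=z_0+Qy/(e^L+\beta y)$. Hence $Q=e^LJ$, proving (a).

At $s=0$ all the $z_k$ vanish, and $g_e(0)=b_e$. At $s=1$ the vectors $(1,\Phi_1^k(0))$ lie in $\Gamma_j$, hence so does $(1,z_0)$, and all the $z_k$ are real. This gives (c). ∎

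Put $\theta=|\psi(1)|\in(0,1)$.

**Corollary 2.** *Every nonempty word $u$ labels exactly one closed walk. Moreover $\lambda_1(A_u)\neq0$ and $|\lambda_2(A_u)/\lambda_1(A_u)|\le\theta^{|u|}$.*

*Proof.* Reading $u$ defines a self-map of the finite vertex set, so some power $u^k$ labels a closed walk, at $j$ say. By Lemma 1, $A_u^k$, and hence $A_u$, has a simple eigenvalue of strictly largest modulus, whose eigenline meets $K_j\setminus\{0\}$. This line meets no other cone outside $0$, and $A_u$ maps it onto itself. So $u$ itself labels a closed walk at $j$.

If $u$ labels a closed walk at $j'$, Lemma 1 shows that the same line meets $K_{j'}\setminus\{0\}$, so $j'=j$. The inequality follows from Lemma 1(a,b). ∎

## 3. The coefficients are small

Introduce a second exponent $q\in\mathbb R$. Summing over closed walks $\omega$ of length $n$, put
$$t_n(s,q)=\sum_\omega\frac{\exp\big(pL_\omega(0)+q(L_\omega(s)-L_\omega(0))\big)}{\det(I-J_\omega(s))}.$$
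Define $a_n(s,q)$ from these by (1). Both functions are holomorphic in $s\in U$. Lemma 1 and Corollary 2 give $t_n(1,p)=t_n$, and hence $a_n(1,p)=a_n$.

**Lemma 3.** *Let $\kappa=\lfloor(n/2m)^{1/h}\rfloor$ and $\nu_n=\kappa\lceil n/2\rceil$. Then $a_n(s,p)=O(s^{\nu_n})$ as $s\to0$.*

*Proof.* Since $L_\omega(s)-L_\omega(0)=O(s)$, each Taylor coefficient at $s=0$ of each $t_k(s,q)$, and therefore of $a_n(s,q)$, is a polynomial in $q$. A polynomial that vanishes at all large integers vanishes at $p$. So it suffices to prove that $a_n(s,q)=O(s^{\nu_n})$ for integers $q>\nu_n$.

For a $d\times d$ matrix $B$, let $\operatorname{Sym}^qB$ be its induced action on homogeneous polynomials of degree $q$ in the standard basis vectors $\mathbf e_0,\dots,\mathbf e_h$. This action is multiplicative in $B$. We use the basis of monomials $\mathbf e_0^{q-|\alpha|}\mathbf e_1^{\alpha_1}\cdots\mathbf e_h^{\alpha_h}$, where $\alpha\in\mathbb Z_{\ge0}^h$ and $|\alpha|=\sum_k\alpha_k\le q$. In this basis $\operatorname{Sym}^qS$ is diagonal, with entries $s^{|\alpha|}$.

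The eigenvalues $\mu_1,\dots,\mu_h$ of $J_\omega(s)$ are $O(s)$ by Lemma 1(b). Triangularising $B_\omega(s)$ and summing geometric series gives
$$\operatorname{tr}\operatorname{Sym}^qB_\omega(s)=e^{qL_\omega(s)}\sum_{|\alpha|\le q}\mu_1^{\alpha_1}\cdots\mu_h^{\alpha_h}
=\frac{e^{qL_\omega(s)}}{\det(I-J_\omega(s))}+O(s^{q+1}).$$

Let $M(s)$ be the finite matrix with $m\times m$ blocks whose $(l,j)$ block is
$$\sum_{e\colon j\to l}b_e^{\,p-q}\operatorname{Sym}^q(SB_e).$$
Expanding the trace over closed walks $\omega=e_1\cdots e_k$ and using Lemma 1(c), we get
$$\operatorname{tr}M(s)^k=\sum_\omega e^{(p-q)L_\omega(0)}\operatorname{tr}\operatorname{Sym}^qB_\omega(s)=t_k(s,q)+O(s^{q+1}).$$

Every finite matrix satisfies $\det(I-xM)=\exp(-\sum_kx^k\operatorname{tr}M^k/k)$. Thus, up to $O(s^{q+1})$, the coefficient $a_n(s,q)$ equals $(-1)^n$ times the sum of the $n\times n$ principal minors of $M(s)$.

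Row $(l,\alpha)$ of $M(s)$ is divisible by $s^{|\alpha|}$, and at most $m\kappa^h\le n/2$ rows have $|\alpha|<\kappa$. So every $n\times n$ minor has at least $\lceil n/2\rceil$ rows divisible by $s^\kappa$, and is $O(s^{\nu_n})$. ∎

**Proposition 4.** *There is $\gamma>0$ such that, for every $T>0$,*
$$\sum_{k>n}|a_k|T^k=O\big(\exp(-\gamma n^{d/(d-1)})\big).$$
*In particular $D$ is entire.*

*Proof.* Put $R=\sqrt\theta$. There are $N^n$ closed walks of length $n$, so on $\{|\psi|<R\}$ Lemma 1(b) gives
$$|t_n(s,p)|\le N^ne^{C_0|p|n}(1-R)^{-h}\le C_1^n$$
for a constant $C_1$. Comparing coefficients with $\exp(\sum_nC_1^nx^n/n)=(1-C_1x)^{-1}$ shows that $|a_n(s,p)|\le C_1^n$ on the same set. By Lemma 3 and (S) at $s=1$,
$$|a_n|\le C_1^n\,\theta^{\nu_n/2}.$$
For $n\ge2m$, the exponent $\nu_n$ is at least a positive constant times $n^{1+1/h}=n^{d/(d-1)}$. Hence there is $\gamma>0$ with $|a_k|T^k=O\big(2^{-k}\exp(-\gamma k^{d/(d-1)})\big)$ for every $T$. Sum over $k>n$. ∎

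## 4. The asymptotics of $t_n$

In this section words may be empty, with $A_\emptyset=I$. We first prove a standard estimate.

**Lemma 5.** *There is $c>0$ such that $\|A_uA_v\|\ge c\|A_u\|\|A_v\|$ and $\rho(A_u)\ge c\|A_u\|$ for all words $u,v$.*

*Proof.* Let $Y$ be the set of unit vectors in $\bigcup_{i,j}\pm A_iK_j$. It is a compact subset of $\bigcup_l\pm\operatorname{Int}K_l$, and every product $A=A_u$ sends points of $Y$ to positive multiples of points of $Y$. Choose $\delta\in(0,1)$ so that the closed $\delta$-ball about each point of $Y$ lies in one of the cones $\pm K_l$, and so that $|\langle\xi,w\rangle|\ge\delta|\xi|$ on all these cones.

If $\eta\in Y$ and $|\xi|=\delta$, the two vectors $A(\eta\pm\xi)$ lie in a single cone, on which $\langle\cdot,w\rangle$ has constant sign. Therefore
$$2\delta|A\xi|\le\delta|A(\eta+\xi)|+\delta|A(\eta-\xi)|\le2|\langle A\eta,w\rangle|\le2|A\eta|.$$
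So $|A\eta|\ge\delta^2\|A\|$. Iterating gives $|A_uA_v\eta|\ge\delta^4\|A_u\|\|A_v\|$ and $|A^k\eta|\ge(\delta^2\|A\|)^k$. Take $c=\delta^4$. ∎

It follows that $\log\sum_{|u|=n}\|A_u\|^p$ is additive in $n$ up to a bounded error. By Fekete's lemma, $\varrho_p$ exists and lies in $(0,\infty)$.

**Proposition 6.** *$t_n/\varrho_p^n\to1$.*

*Proof.* Put $f(u)=\rho(A_u)^p$ and $Z_n=\sum_{|u|=n}f(u)$. Note that $f(uv)=f(vu)$. By Lemma 5, $f(uv)$ is within a constant factor of $f(u)f(v)$, and $Z_n^{1/n}\to\varrho_p$. By Corollary 2, $t_n/Z_n\to1$.

It is enough to show that $\Delta_n=\log(Z_{2n}/Z_n^2)\to0$, because telescoping then gives
$$n\log\varrho_p-\log Z_n=\sum_{j\ge0}2^{-j-1}\Delta_{2^jn}\longrightarrow0.$$
Fix $\varepsilon>0$.

**A marker.** There is a nonempty word $W$ such that, for all words $u,v$,
$$e^{-\varepsilon}\le\frac{f(WuWv)}{f(Wu)f(Wv)}\le e^{\varepsilon}.\tag{3}$$
To see this, note that $E_k=A_1^k/\lambda_1(A_1)^k$ tends to a rank-one matrix $E$, by Corollary 2. Rank one implies that $\rho(QEPE)=\rho(QE)\rho(PE)$ for all matrices $P,Q$. Since $\rho$ is uniformly continuous on bounded sets,
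$$\rho(QE_kPE_k)-\rho(QE_k)\rho(PE_k)\to0$$
uniformly over $P=A_u/\|A_u\|$ and $Q=A_v/\|A_v\|$. Both $\rho(PE_k)$ and $\rho(QE_k)$ are at least $c^2\|E_k\|\ge c^2$ by Lemma 5. So the ratio of the two terms tends uniformly to $1$. This gives (3) with $W=1\cdots1$ of some large length $k$, which we now fix.

**Most pairs meet.** Give each pair $(u,v)$ of words of length $n$ the two weights
$$F_1(u,v)=f(u)f(v),\qquad F_2(u,v)=f(uv).$$
Their totals are $Z_n^2$ and $Z_{2n}$. Cut each word into $\lfloor n/k\rfloor$ blocks of length $k$ and a remainder. Say that a pair *meets* at a block if both words equal $W$ there.

Take a pair that never meets, choose a block, and overwrite it with $W$ in both words. This changes either weight by at most a factor $C_2$ independent of $n$. The new pair meets only at the chosen block, so it arises in at most $N^{2k}$ ways. Hence, for either weight $F$,
$$\lfloor n/k\rfloor\sum_{\text{pairs that never meet}}F\ \le\ C_2N^{2k}\sum_{\text{all pairs}}F.$$
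So the pairs that meet carry a proportion $1-O(1/n)$ of either total.

**Exchanging tails.** On pairs that meet, exchange the tails after the first meeting:
$$(xWy,\ x'Wy')\longmapsto(xWy',\ x'Wy),\qquad |x|=|x'|.$$
This is an involution. The $F_2$-weight of the image is
$$f(xWy'x'Wy)=f(Wy'x'\,Wyx).$$
By (3) this is within a factor $e^{\varepsilon}$ of
$$f(Wy'x')f(Wyx)=f(x'Wy')f(xWy),$$
the $F_1$-weight of the original pair. Summing over the pairs that meet gives $\limsup_n|\Delta_n|\le\varepsilon$. Since $\varepsilon$ was arbitrary, $\Delta_n\to0$. ∎

## 5. Proof of the theorem

Put $r=1/\varrho_p$. Since $t_nr^n\to1$, identity (1) holds between functions for $|x|<r$. Thus $D>0$ on $[0,r)$, and
$$-\Big(1-\frac xr\Big)\frac{xD'(x)}{D(x)}=\Big(1-\frac xr\Big)\sum_{n\ge1}t_nx^n\longrightarrow1\qquad\text{as }x\uparrow r.$$
Because $D$ is entire, the left side tends to the order of vanishing of $D$ at $r$. So $r$ is a simple zero. We may therefore write $D(x)=(r-x)G(x)$, where $G$ is bounded below by a positive constant on $[0,T]$ for some $T>r$.

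By Proposition 4, $|D-D_n|=O(\exp(-\gamma n^{d/(d-1)}))$ on $[0,T]$. Put $\varepsilon_n=C_3\exp(-\gamma n^{d/(d-1)})$ with $C_3$ sufficiently large. Then, for all large $n$,
$$D_n>0\ \text{ on }[0,r-\varepsilon_n],\qquad D_n(r+\varepsilon_n)<0.$$
Hence $D_n$ has a smallest positive root $r_n$, and $|r_n-r|\le\varepsilon_n$. Finally,
$$|\varrho_p-1/r_n|=\frac{|r_n-r|}{r\,r_n}\le\frac{2\varepsilon_n}{r^2}$$
for all large $n$. ∎
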